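\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Yw}{\mathcal{Y}_w}
\newcommand{\UU}{\mathcal{U}_0}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{\bf A short proof of the limit theorem for a specification test in semi-parametric transformation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parametric class of response transformations can be tested by means of its empirical $L^2$-distance from a nonparametric estimator of the transformation. Kloodt, Neumeyer and Van Keilegom found the limit distribution of this statistic, under the null hypothesis and under local alternatives, by a reduction to degenerate U-statistics. We give a short, self-contained proof of their theorem in which no U-statistics occur. An elementary lemma replaces the empirical norm by a fixed one. The statistic then becomes the squared length of a projected empirical process, and its limit is read off from Parseval's identity. Several of the original smoothness and moment conditions are not needed.
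\end{abstract}

\section{Introduction}

Since Box and Cox (1964), responses have routinely been transformed so that a simple regression model fits. For models with a nonparametric regression function, Linton, Sperlich and Van Keilegom (2008) estimate the transformation within a parametric class. Chiappori, Komunjer and Kristensen (2015) and Colling and Van Keilegom (2019) estimate it nonparametrically, and Colling and Van Keilegom (2020) fit a parametric class to such an estimator by least squares.

Several tests of the parametric class are available. Neumeyer, Noh and Van Keilegom (2016) check whether residuals and covariates are independent. Szyd{\l}owski (2020) compares parametric and nonparametric transformation estimators in a linear model. Kloodt, Neumeyer and Van Keilegom (2019), henceforth KNV, make this comparison when the regression function is nonparametric; see also Kloodt (2019). Their main result, Theorem 3.1, gives the limit law of the minimised least squares criterion under local alternatives.

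The proof in KNV, the only one known to us, expands the criterion to second order and inserts a linear expansion of the estimator. This produces double and triple sums, which are reduced by variance calculations and Hoeffding decompositions to a degenerate U-statistic, a linear statistic and constants. The two statistics are dependent, so the proof of the limit theorem for degenerate U-statistics in Lee (1990) has to be reworked to obtain their joint limit. A trace identity then absorbs one of the constants.

We work instead with the square root of the statistic, which is a distance, and multiply out the square only after passing to the limit. The distance is measured in a random norm. This norm depends on the same data as the estimator, and under local alternatives its design points move with the sample size. Lemma \ref{swap} disposes of both complications: a tight sequence of random functions stays close to a finite set, and on a finite set the law of large numbers suffices. Applied to the normalised secants of the parametric class, the lemma gives consistency and the $n^{1/2}$-rate in one step. Applied once more, it identifies the statistic with the length of a projection. The three terms of the limit are then the three terms of $\|a+b\|^2$.

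The ingredients are classical. Replacing a model by its tangent space in a minimum distance statistic is the method of Pollard (1980); see also Millar (1984) for Hilbert space norms. Steps 2 and 3 of our proof follow that pattern, but those papers work with a fixed norm and we use none of their results. Approximation by finite sets is the usual route to uniform laws of large numbers. An empirical norm is treated in a related way, for a different testing problem, by Lopez, Milhaud and Vandekerkhove (2026). Step 4 is the Karhunen--Lo\`eve expansion, as in Kac and Siegert (1947). Our contribution is the arrangement of these ideas into a complete and short proof of the theorem of KNV.

Section 2 recalls the model and the statistic, and Section 3 states the theorem. The assumptions are collected in Appendix \ref{assumptions}, and Appendix \ref{proofs} contains the proof.

\section{The model and test statistic}

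The data are independent copies $(X_i,Y_i)$, $i=1,\dots,n$, of a pair $(X,Y)$ in $\R^{d_X}\times\R$ with
\begin{equation}\label{model}
h(Y)=g(X)+\varepsilon,\qquad h(0)=0,\quad h(1)=1.
\end{equation}
Here $h:\R\to\R$ is strictly increasing, $g$ is unspecified, and the centred error $\varepsilon$ is independent of $X$. Given strictly increasing functions $\Lambda_\theta:\R\to\R$, $\theta\in\Theta\subset\R^{d_\Theta}$, the hypothesis of interest is
$$H_0:\quad c_1h+c_2=\Lambda_{\theta_0}\quad\text{for some }\theta_0\in\Theta,\ c_1>0,\ c_2\in\R .$$
Write $\gamma=(c_1,c_2,\theta)$ and $\Upsilon=C_1\times C_2\times\Theta$, where $C_1\subset\R^+$ and $C_2\subset\R$. For a weight function $w\ge0$ with compact support $\Yw$ and an estimator $\hat h$ of $h$, the test statistic is
\begin{equation}\label{Tn}
T_n=\min_{\gamma\in\Upsilon}\sum_{j=1}^n w(Y_j)\{c_1\hat h(Y_j)+c_2-\Lambda_\theta(Y_j)\}^2 .
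\end{equation}
(KNV first define $T_n$ with a factor $1/n$, but their theorem and its proof concern the sum.) A product containing $w(y)$ is always taken to be zero if $w(y)=0$.

With $F_Y$ the distribution function of $Y$, put
$$\TT(y)=\frac{F_Y(y)-F_Y(0)}{F_Y(1)-F_Y(0)},\qquad U_i=\TT(Y_i),\qquad Z_i=(U_i,X_i).$$
As in KNV, the estimator enters only through the assumption that
\begin{equation}\label{expansion}
\sup_{y\in\Yw}\Big|\hat h(y)-h(y)-\frac1n\sum_{i=1}^n\psi(Z_i,\TT(y))\Big|=o_P(n^{-1/2})
\end{equation}
for a measurable function $\psi$ that does not depend on $n$.

\section{Asymptotic results}

Fix $\theta_0\in\Theta$ and a function $r:\R\to\R$. The local alternatives are
$$H_{1,n}:\quad c_1h+c_2=\Lambda_{\theta_0}+n^{-1/2}r,$$
where $c_1$ and $c_2$ are determined by $h(0)=0$ and $h(1)=1$. The choice $r\equiv0$ gives $H_0$. We write $h=h_n$ and set
$$c_{1,0}=\Lambda_{\theta_0}(1)-\Lambda_{\theta_0}(0),\qquad c_{2,0}=\Lambda_{\theta_0}(0),\qquad \gamma_0=(c_{1,0},c_{2,0},\theta_0),$$
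$$h_0=\frac{\Lambda_{\theta_0}-c_{2,0}}{c_{1,0}},\qquad r_0=\frac{r-r(0)-\{r(1)-r(0)\}h_0}{c_{1,0}} .$$
Solving for $h_n$ gives
\begin{equation}\label{drift}
n^{1/2}(h_n-h_0)=\frac{c_{1,0}}{c_{1,0}+n^{-1/2}\{r(1)-r(0)\}}\;r_0 .
\end{equation}

The data are generated as $Y_i=h_n^{-1}(S_i)$, where $S_i=g(X_i)+\varepsilon_i$ and $(X_i,S_i)$ does not depend on $n$. Let $F_S$ be the distribution function of $S_1$ and $\TT_S=\{F_S-F_S(0)\}/\{F_S(1)-F_S(0)\}$. Then $\TT=\TT_S\circ h_n$. Hence $U_i=\TT_S(S_i)$ and $Z_i$ do not depend on $n$ either, and we denote the law of $Z_i$ by $P_Z$. We also put $Y_i^0=h_0^{-1}(S_i)$. If $s$ lies above or below the range of $h_0$, then $h_0^{-1}(s)$ means $+\infty$ or $-\infty$, and $w(\pm\infty)=0$.

With $\dot\Lambda_\theta$ the gradient in $\theta$, the limit is described by
\begin{align*}
R(s)&=\big(s,\,1,\,-\dot\Lambda_{\theta_0}(h_0^{-1}(s))\big)^t,\\
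\Gamma_0&=E[w(Y_1^0)R(S_1)R(S_1)^t],\\
\varphi(z)&=E[w(Y_1^0)\psi(z,U_1)R(S_1)],\\
\zeta(z_1,z_2)&=E\Big[w(Y_1^0)\prod_{i=1}^2\big\{\psi(z_i,U_1)-\varphi(z_i)^t\Gamma_0^{-1}R(S_1)\big\}\Big],\\
\bar r(s)&=r_0(h_0^{-1}(s))-E[w(Y_1^0)r_0(Y_1^0)R(S_1)]^t\Gamma_0^{-1}R(s),\\
\tilde\zeta(z)&=2E[w(Y_1^0)\psi(z,U_1)\bar r(S_1)].
\end{align*}

\begin{theo}[KNV, Theorem 3.1]\label{main}
Let \ref{A1}--\ref{A8} of Appendix \ref{assumptions} hold. Denote by $\lambda_1,\lambda_2,\dots$ the eigenvalues, with multiplicity, of the operator
$$K\rho(z)=E[\zeta(z,Z_1)\rho(Z_1)]$$
on $L^2(P_Z)$, and by $\rho_1,\rho_2,\dots$ associated orthonormal eigenfunctions. Let $(W_k)_{k\ge0}$ be a centred Gaussian sequence in which $W_1,W_2,\dots$ are independent with variance one and
$$\operatorname{Var}(W_0)=E[\tilde\zeta(Z_1)^2],\qquad \operatorname{Cov}(W_0,W_k)=E[\tilde\zeta(Z_1)\rho_k(Z_1)],\quad k\ge1 .$$
Under $H_{1,n}$,
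$$T_n\overset{\mathcal D}{\longrightarrow}c_{1,0}^2\Big(\sum_{k=1}^\infty\lambda_kW_k^2+W_0+E[w(Y_1^0)\bar r(S_1)^2]\Big).$$
Under $H_0$ the limit reduces to $c_{1,0}^2\sum_{k=1}^\infty\lambda_kW_k^2$.
\end{theo}

We prove this in Appendix \ref{proofs}. Beyond the law of large numbers and the multivariate central limit theorem, the proof needs the portmanteau and continuous mapping theorems (van der Vaart and Wellner, 1996, Section 1.3) and the spectral theorem for compact self-adjoint operators.

\begin{rem}\rm
The proof uses neither of the two moment conditions at the end of \ref{A8}, nor the differentiability of $h_0$, nor the last condition in \ref{A6}. One continuous derivative in $\theta$ is enough in \ref{A3} if \ref{A7} is stated as positive definiteness of $\Gamma_0$.
\end{rem}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Box, G.E.P. and Cox, D.R. (1964). An analysis of transformations. {\it J. Roy. Statist. Soc. B} 26, 211--252.
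\item Chiappori, P.-A., Komunjer, I. and Kristensen, D. (2015). Nonparametric identification and estimation of transformation models. {\it J. Econometrics} 188, 22--39.
\item Colling, B. and Van Keilegom, I. (2019). Estimation of fully nonparametric transformation models. {\it Bernoulli} 25, 3762--3795.
\item Colling, B. and Van Keilegom, I. (2020). Estimation of a semiparametric transformation model: a novel approach based on least squares minimization. {\it Electron. J. Stat.} 14, 769--800.
\item Kac, M. and Siegert, A.J.F. (1947). An explicit representation of a stationary Gaussian process. {\it Ann. Math. Statist.} 18, 438--442.
\item Kloodt, N. (2019). {\it Nonparametric Transformation Models}. Dissertation, Universit\"at Hamburg.
\item Kloodt, N., Neumeyer, N. and Van Keilegom, I. (2019). Specification testing in semi-parametric transformation models. arXiv:1907.01223.
\item Lee, A.J. (1990). {\it U-Statistics: Theory and Practice}. Dekker, New York.
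\item Linton, O., Sperlich, S. and Van Keilegom, I. (2008). Estimation of a semiparametric transformation model. {\it Ann. Statist.} 36, 686--718.
\item Lopez, O., Milhaud, X. and Vandekerkhove, P. (2026). Testing independence in contamination models. arXiv:2610.35028.
\item Millar, P.W. (1984). A general approach to the optimality of minimum distance estimators. {\it Trans. Amer. Math. Soc.} 286, 377--418.
\item Neumeyer, N., Noh, H. and Van Keilegom, I. (2016). Heteroscedastic semiparametric transformation models: estimation and testing for validity. {\it Statist. Sinica} 26, 925--954.
\item Pollard, D. (1980). The minimum distance method of testing. {\it Metrika} 27, 43--70.
\item Szyd{\l}owski, A. (2020). Testing a parametric transformation model versus a nonparametric alternative. {\it Econometric Theory} 36, 871--906.
\item van der Vaart, A.W. and Wellner, J.A. (1996). {\it Weak Convergence and Empirical Processes}. Springer, New York.
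\end{list}

\appendix

\section{Assumptions for the main result}\label{assumptions}

These are the conditions of KNV, with their numbering. On $\Yw$ we abbreviate
$$m_\gamma=c_1h_0+c_2-\Lambda_\theta,\qquad \dot m=(h_0,1,-\dot\Lambda_{\theta_0})^t,$$
and we note that $m_{\gamma_0}=0$.

\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} $\Upsilon$ is compact.
\item\label{A2} $w$ is continuous, and its compact support $\Yw$ lies in the support of $Y$.
\item\label{A3} $\Lambda_\theta(y)$ and its first two derivatives in $\theta$ are continuous on $\Yw\times\Theta$.
\item\label{A4} Model (\ref{model}) holds for exactly one continuous, strictly increasing $h$.
\item\label{A5} $h_0$ is strictly increasing and of class $C^1$, the restriction of $r$ to $\Yw$ is continuous, and $F_Y$ increases strictly on the support of $Y$.
\item\label{A6} $\gamma_0$ is an interior point of $\Upsilon$ and the only minimiser of $M(\gamma)=E[w(Y)m_\gamma(Y)^2]$. Different values of $\theta$ give different functions $\{\Lambda_\theta-\Lambda_\theta(0)\}/\{\Lambda_\theta(1)-\Lambda_\theta(0)\}$ on $\Yw$.
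\item\label{A7} $M$ has a positive definite Hessian at $\gamma_0$.
\item\label{A8} Expansion (\ref{expansion}) holds. There is a set $\UU$, containing $\TT_S(h_n(\Yw))$ for all $n$, such that $\{\psi(\cdot,u):u\in\UU\}$ is a $P_Z$-Donsker class of centred functions. Moreover, $E[w(Y_1^0)\psi(Z_1,U_1)^4]<\infty$, and $z\mapsto E[w(Y_1^0)\psi(z,U_2)^2]$ is locally bounded.
\end{enumerate}

By definition, the Donsker property means that $\psi(z,\cdot)$ is bounded on $\UU$ for each $z$ and that
\begin{equation}\label{donsker}
G_n=n^{-1/2}\sum_{i=1}^n\psi(Z_i,\cdot)\overset{\mathcal D}{\longrightarrow}G\quad\text{in }\ell^\infty(\UU),
\end{equation}
where $G$ is a tight centred Gaussian element with $\operatorname{Var}G(u)=E[\psi(Z_1,u)^2]$.

\begin{rem}\rm
Conditions \ref{A6} and \ref{A7} are used in the form
\begin{equation}\label{ident}
E[w(Y_1^0)m_\gamma(Y_1^0)^2]>0\ \text{ for }\gamma\ne\gamma_0,\qquad \Gamma_0\text{ is positive definite}.
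\end{equation}
If the variable $Y$ in $M$ is read as $Y_1^0$, this is immediate, since $M(\gamma_0)=0$ and the Hessian equals $2\Gamma_0$. It also holds if $Y$ is read as the response under $H_{1,n}$. In that case \ref{A6} and \ref{A7} show that each of the continuous functions $m_\gamma$ ($\gamma\ne\gamma_0$) and $v^t\dot m$ ($v\ne0$) is free of zeros on some open interval $I\subset\{w>0\}$. Take $a<b$ in $I$. By (\ref{drift}), $h_n((a,b))\subset h_0(I)$ for large $n$, so \ref{A2} gives $P(Y_1^0\in I)\ge P(a<Y_1<b)>0$. This proves (\ref{ident}).
\end{rem}

\section{Proof of the main result}\label{proofs}

Probabilities are outer probabilities where necessary. Let $\B$ be the space of bounded functions $f(u,y)$ on $\UU\times\Yw$ that are measurable in $u$ and continuous in $y$, with the supremum norm. Functions of $u$ alone or of $y$ alone are regarded as elements of $\B$. The bounded measurable functions of $u$ form a closed subspace of $\ell^\infty(\UU)$, so (\ref{donsker}) holds in $\B$.

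The responses converge pointwise:
\begin{equation}\label{Yconv}
Y_1\to Y_1^0\quad\text{in }[-\infty,\infty].
\end{equation}
Indeed, if $y<Y_1^0$ is real, then $h_0(y)<S_1$. For large $n$, (\ref{drift}) gives $h_n(y)<S_1$, that is, $y<Y_1$. The case $y>Y_1^0$ is symmetric. By \ref{A8}, $w(Y_1)>0$ implies $U_1\in\UU$, and by (\ref{Yconv}) so does $w(Y_1^0)>0$. We may therefore define two seminorms on $\B$,
$$\|f\|_n^2=\frac1n\sum_{j=1}^nw(Y_j)f(U_j,Y_j)^2,\qquad \|f\|^2=E[w(Y_1^0)f(U_1,Y_1^0)^2].$$
Both $\|f\|_n$ and $\|f\|$ are at most $C\|f\|_\infty$, where $C^2=\max w$.

Call a sequence of random elements $f_n$ of $\B$ {\it tight} if for every $\delta>0$ there is a nonrandom finite set $F\subset\B$ with
$$\limsup_{n\to\infty}P\Big(\min_{f\in F}\|f_n-f\|_\infty>\delta\Big)\le\delta .$$
Linear combinations of tight sequences are tight. A compact set is covered by finitely many open $\delta$-balls. Hence sequences in a fixed compact set are tight, and so is $v_n^t\dot m$ whenever $v_n=O_P(1)$. The sequence $G_n$ is tight as well: cover a compact set that contains $G$ with probability at least $1-\delta$, and apply the portmanteau theorem to the union of the balls.

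\begin{lemma}\label{swap}
If $f_n$ is tight, then $\|f_n\|_n=\|f_n\|+o_P(1)$, however $f_n$ depends on the data.
\end{lemma}

\noindent{\bf Proof.}
For fixed $f$, $\|f\|_n^2$ is an average of $n$ independent, identically distributed variables bounded by $C^2\|f\|_\infty^2$. Its variance tends to zero. Its mean tends to $\|f\|^2$ by (\ref{Yconv}), continuity in $y$ and dominated convergence. Thus $\|f\|_n=\|f\|+o_P(1)$. Now choose $F$ for a given $\delta$. Whenever $f_n$ is within $\delta$ of $F$,
$$\big|\|f_n\|_n-\|f_n\|\big|\le2C\delta+\max_{f\in F}\big|\|f\|_n-\|f\|\big|=2C\delta+o_P(1).$$
Since $\delta$ is arbitrary, the lemma follows.\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\HH=L^2(\mu)$ for the finite measure $\mu(ds)=w(h_0^{-1}(s))\,dF_S(s)$. We view $f\in\B$ as the element $s\mapsto f(\TT_S(s),h_0^{-1}(s))$ of $\HH$, whose norm is $\|f\|$. In this way $\dot m$ becomes $R$, which has Gram matrix $\Gamma_0$. Hence
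$$\Pi f=f-\langle f,R\rangle^t\Gamma_0^{-1}R$$
is the orthogonal projection onto the complement of the span of the components of $R$. With $\psi_z=\psi(z,\cdot)$, the definitions of Section 3 read
\begin{equation}\label{dictionary}
\bar r=\Pi r_0,\qquad \zeta(z_1,z_2)=\langle\Pi\psi_{z_1},\Pi\psi_{z_2}\rangle,\qquad \tilde\zeta(z)=2\langle\Pi\psi_z,\bar r\rangle .
\end{equation}

\medskip
\noindent{\bf Step 1: The statistic as a distance.}
Put $D_n(u,y)=G_n(u)+r_0(y)$. This sequence is tight, and $\|D_n\|_\infty=O_P(1)$. By (\ref{expansion}) and (\ref{drift}),
$$n^{1/2}\{c_1\hat h(Y_j)+c_2-\Lambda_\theta(Y_j)\}=c_1D_n(U_j,Y_j)+n^{1/2}m_\gamma(Y_j)+o_P(1),$$
uniformly in $\gamma\in\Upsilon$ and in those $j$ with $Y_j\in\Yw$. The triangle inequality gives
\begin{equation}\label{distance}
T_n^{1/2}=\min_{\gamma\in\Upsilon}L_n(\gamma)+o_P(1),\qquad L_n(\gamma)=\|c_1D_n+n^{1/2}m_\gamma\|_n .
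\end{equation}
By \ref{A3}, the map $\gamma\mapsto m_\gamma$ from $\Upsilon$ to $\B$ is continuous and
\begin{equation}\label{tangent}
\|m_{\gamma_0+v}-v^t\dot m\|_\infty=o(|v|)\quad\text{as }v\to0 .
\end{equation}
In particular, $L_n$ has a minimiser $\tilde\gamma$.

\medskip
\noindent{\bf Step 2: Localisation.}
Consider the set of normalised secants
$$Q=\{m_\gamma/|\gamma-\gamma_0|:\gamma\in\Upsilon,\ \gamma\ne\gamma_0\}.$$
By compactness of $\Upsilon$ and (\ref{tangent}), every sequence in $Q$ has a subsequence converging in $\B$, either to an element of $Q$ or to some $v^t\dot m$ with $|v|=1$. By (\ref{ident}), $\|\cdot\|$ is positive at all these limits. So $Q$ has compact closure and $\kappa=\inf_{q\in Q}\|q\|>0$.

Write $m_{\tilde\gamma}=|\tilde\gamma-\gamma_0|\,q_n$ with $q_n\in Q$. Lemma \ref{swap} yields $\|q_n\|_n\ge\kappa+o_P(1)$. On the other hand, $L_n(\tilde\gamma)\le L_n(\gamma_0)=c_{1,0}\|D_n\|_n$ implies
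$$n^{1/2}|\tilde\gamma-\gamma_0|\,\|q_n\|_n=\|n^{1/2}m_{\tilde\gamma}\|_n\le(c_{1,0}+\max C_1)\|D_n\|_n=O_P(1).$$
Therefore $n^{1/2}(\tilde\gamma-\gamma_0)=O_P(1)$.

\medskip
\noindent{\bf Step 3: Projection.}
Let $v_n=O_P(1)$ be any sequence of random vectors. Since $\gamma_0$ is an interior point, $\gamma_0+n^{-1/2}v_n\in\Upsilon$ with probability tending to one. Using first (\ref{tangent}) and then Lemma \ref{swap},
\begin{align*}
L_n(\gamma_0+n^{-1/2}v_n)&=\|c_{1,0}D_n+v_n^t\dot m\|_n+o_P(1)\\
&=\|c_{1,0}D_n+v_n^tR\|+o_P(1).
\end{align*}
The last norm is at least $c_{1,0}\|\Pi D_n\|$, with equality for $v_n=-c_{1,0}\Gamma_0^{-1}\langle D_n,R\rangle$, which is $O_P(1)$. This choice bounds $\min L_n$ from above, and the choice $v_n=n^{1/2}(\tilde\gamma-\gamma_0)$ bounds it from below. With (\ref{distance}) we obtain
$$T_n^{1/2}=c_{1,0}\|\Pi G_n+\bar r\|+o_P(1).$$
The continuous mapping theorem now gives
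\begin{equation}\label{limit}
T_n\overset{\mathcal D}{\longrightarrow}c_{1,0}^2\|\Pi G+\bar r\|^2=c_{1,0}^2\big(\|\Pi G\|^2+2\langle\Pi G,\bar r\rangle+\|\bar r\|^2\big).
\end{equation}

\medskip
\noindent{\bf Step 4: Coordinates.}
A Gaussian process with bounded paths has bounded variances, so
$$E\|\psi_{Z_1}\|^2\le\mu(\R)\sup_{u\in\UU}\operatorname{Var}G(u)<\infty .$$
Hence $(Ae)(z)=\langle\Pi\psi_z,e\rangle$ defines a Hilbert--Schmidt operator $A:\HH\to L^2(P_Z)$, with adjoint $A^*\rho=E[\rho(Z_1)\Pi\psi_{Z_1}]$. By (\ref{dictionary}), $AA^*=K$ and $2A\bar r=\tilde\zeta$.

For $e\in\HH$ we have $\langle\Pi G_n,e\rangle=n^{-1/2}\sum_{i=1}^n(Ae)(Z_i)$, and the summands are centred by Fubini's theorem. By (\ref{donsker}) and the multivariate central limit theorem, the variables $\langle\Pi G,e\rangle$, $e\in\HH$, are jointly normal and centred, with
\begin{equation}\label{cov}
\operatorname{Cov}\big(\langle\Pi G,e\rangle,\langle\Pi G,e'\rangle\big)=E[(Ae)(Z_1)\,(Ae')(Z_1)].
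\end{equation}

For $\lambda_k>0$ put $e_k=\lambda_k^{-1/2}A^*\rho_k$. Since $AA^*=K$, these vectors are orthonormal and $Ae_k=\lambda_k^{1/2}\rho_k$. They form a basis of $\overline{\operatorname{ran}A^*}=(\ker A)^\perp$, because the $\rho_k$ with $\lambda_k>0$ form a basis of $(\ker K)^\perp=(\ker A^*)^\perp$. Define
$$W_0=2\langle\Pi G,\bar r\rangle,\qquad W_k=\lambda_k^{-1/2}\langle\Pi G,e_k\rangle\quad(\lambda_k>0).$$
By (\ref{cov}), these variables have the same covariances as $\tilde\zeta(Z_1)$ and the $\rho_k(Z_1)$, so their joint law is the one prescribed in the theorem. Indices with $\lambda_k=0$ do not contribute to the limit. Again by (\ref{cov}), the coordinates of $\Pi G$ along a (countable) orthonormal basis of $\ker A$ vanish almost surely. Parseval's identity thus gives
$$\|\Pi G\|^2=\sum_k\lambda_kW_k^2\quad\text{almost surely}.$$
Since $\|\bar r\|^2=E[w(Y_1^0)\bar r(S_1)^2]$, the limit in (\ref{limit}) is the asserted one. If $r\equiv0$, then $\bar r=0$ and $W_0=0$, which gives the statement under $H_0$.\hfill$\Box$

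\end{document}
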